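\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On the Existence of Proper Bayes Minimax Estimators\\ When the Variance Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roughly speaking, an estimator of a normal mean is `proper Bayes minimax' if it comes from a genuine probability distribution on the parameters and yet never has larger risk than least squares. When the variance is known, spherically symmetric estimators of this kind exist exactly in dimensions $p\ge5$. When the variance is estimated on $n$ degrees of freedom, examples have been available since 1973, but to our knowledge there has been no converse. We show that spherically symmetric proper Bayes minimax estimators exist if and only if $(p-4)n>2p$. Thus there are none for $p=3,4$, however large the sample, and none for $n\le2$, however large the dimension. More generally, we determine exactly which moments the prior of such an estimator can have. No smoothness, tail regularity or hierarchical form is assumed of the prior. One consequence is that an inverse chi-squared prior on the variance never gives a spherically symmetric minimax estimator, whatever prior is placed on the mean.
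\end{abstract}

\section{Introduction}
A proper Bayes estimator of a $p$-variate normal mean is admissible, and a minimax estimator is never worse than least squares. Whether one estimator can be both depends on the dimension. For known variance, \citet{S71} constructed proper Bayes minimax estimators for $p\ge5$, and \citet{S72} proved that there are no spherically symmetric ones for $p=3,4$ \citep[see also][]{B71}. The construction has since been extended in many directions \citep[e.g.,][]{FSW98,BSG26}. In practice the variance is unknown, and then only the constructive half of this picture is available.

\begin{example}
Let $X\sim N_p(\theta,\sigma^2I)$ and, independently, $S\sim\sigma^2\chi^2_n$. The conjugate prior $\theta\mid\sigma^2\sim N_p(0,g\sigma^2I)$ gives the estimator $gX/(1+g)$. Its risk under scaled quadratic loss is $(g^2p+|\theta|^2/\sigma^2)/(1+g)^2$, which is unbounded. By mixing over $g$ and choosing a suitable prior for $\sigma^2$, \citet{S73} obtained proper Bayes minimax estimators for $p\ge5$, provided that the sample is large enough. Four independent observation vectors always suffice. This leaves the question of whether some other prior would succeed with three observations in dimension five, or with any number of observations in dimension four.
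\end{example}

Later work on the unknown variance problem has enlarged the supply of examples. \citet{LT73} and \citet{MS05} gave classes of generalized Bayes minimax estimators. \citet{MS21} used an improper prior for $\sigma^2$ and a proper conditional prior for $\theta$, and obtained admissible minimax estimators when $n\ge3$ and $p>4n/(n-2)$. \citet{MS23} reached $p=3,4$ by making the conditional prior improper as well. These results concern particular families, and we know of none that rules out proper priors in general. The known variance result does not settle the matter, because a joint prior can make $\sigma$ drift or oscillate as $|\theta|$ grows.

Our approach has a parallel in the study of information inconsistency by \citet{MBPB17}, which builds on \citet{L08}. Those authors hold the sample size fixed and let the evidence against $\theta=0$ become overwhelming. In that limit the unknown variance keeps the marginal likelihood from decaying faster than a power, conjugate priors fail, and a scale mixture of them succeeds exactly when a certain moment of the mixing distribution is infinite. A similar limit appears in our proof. Following their example, we state the outcome as a sharp moment condition (Theorem \ref{main}), and its case of order zero says that a spherically symmetric proper Bayes minimax estimator exists if and only if $(p-4)n>2p$. Existence in this case is essentially Strawderman's result. The contributions here are the converse, including the cases of equality, and the exact range of moments. As in \citet{S72}, the converse is for spherically symmetric estimators.

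Section \ref{model} sets up the model. Section \ref{shrink} bounds the amount by which a minimax estimator can shrink. Section \ref{proper} compares this bound with the shrinkage that a proper prior forces, and Section \ref{concl} concludes. The proofs are in the appendices.

\section{The Normal Model with Unknown Variance}\label{model}
We observe independent
\[
X\sim N_p(\theta,\sigma^2I),\qquad S\sim\sigma^2\chi^2_n,\qquad p\ge3,\quad n\ge1,
\]
and write $\eta=\sigma^{-2}$ and $r=|X|$. This is the canonical form of a linear regression with $p$ coefficients and $n$ residual degrees of freedom. The risk of an estimator $\delta(X,S)$ is
\[
R(\delta;\theta,\eta)=E_{\theta,\eta}\big[\eta|\delta-\theta|^2\big].
\]
The estimator $X$ is minimax with constant risk $p$. Hence $\delta$ is minimax if and only if $R(\delta;\theta,\eta)\le p$ for all $(\theta,\eta)$.

\begin{definition}
An estimator is called \emph{spherical} if it has the form
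\begin{equation}\label{sph}
\delta(X,S)=\Big(1-\frac{\phi(r,S)}{r^2}\Big)X
\end{equation}
for some measurable function $\phi$. It is called \emph{proper Bayes} if it minimizes $\int R(\delta;\theta,\eta)\dd\pi$ among all estimators, for some probability measure $\pi$ on $\mathbb R^p\times(0,\infty)$.
\end{definition}

The spherical estimators are the orthogonally equivariant ones, and scale equivariance is not required. They include the Bayes estimator of every prior that is invariant under rotations of $\theta$. In regression, this covers $g$-priors and all their mixtures, combined with any prior for the variance.

Throughout, we put
\begin{equation}\label{js}
a=\frac{2(p-2)}{n+2},\qquad \delta_0=\Big(1-\frac{aS}{r^2}\Big)X .
\end{equation}
This is the estimator of \citet{JS61} with twice the usual constant. It has constant risk $p$, because
\[
R(\delta_0;\theta,\eta)-p=an\{a(n+2)-2(p-2)\}\,\sigma^2E_{\theta,\eta}[r^{-2}]=0 .
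\]

The tails of a prior are measured by the moments
\[
m_{k,l}(\pi)=\int(1+|\theta|+\sigma)^k\,(1+\sigma^{-1})^l\dd\pi,\qquad k,l\ge0 .
\]
Every proper prior has $m_{0,0}(\pi)=1$. The letter $C$ denotes positive constants that depend only on $p$, $n$ and $k$, and may change from line to line.

\section{The Shrinkage of a Minimax Estimator}\label{shrink}
In this section $\delta$ is any spherical minimax estimator, $\phi$ is as in \eqref{sph}, and $\gamma=\delta-X$. The estimator need not be Bayes.

\subsection{Conjugate priors}
The average risk of $\delta$ under any prior is at most $p$. Normal priors already give some control of $\gamma$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item If $\sigma$ is fixed and $\theta\sim N_p(\theta_0,(\tau^2-\sigma^2)I)$ with $\tau\ge\sigma$, then the joint expectation satisfies $E[\eta|\gamma|^2]\le4p\sigma^2/\tau^2$.
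\item For all $(\theta,\eta)$, $E_{\theta,\eta}[\eta|\gamma|^2]\le C\sigma/(|\theta|+\sigma)$.
\item For all $(\theta,\eta)$, $E_{\theta,\eta}[\phi]\ge0$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appA}.

\subsection{Mixtures of conjugate priors}
A sharp bound comes from mixing normal priors along a path on which the evidence against $\theta=0$ becomes overwhelming. The scale of $X$ grows like $e^t$, while the error variance decreases like $e^{-2at}$.

\begin{lemma}\label{extremal}
For all $(\theta,\eta)$,
\[
E_{\theta,\eta}\Big[\frac{\phi(r,S)}{r^2}\Big]\le E_{\theta,\eta}\Big[\frac{aS}{r^2}\Big].
\]
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appB}.

\begin{remark}
The lemma says that $\delta_0$ has the largest expected shrinkage factor among all spherical minimax estimators, at every parameter value simultaneously. The inequality $\phi\le aS$ is familiar as part of a sufficient condition for minimaxity \citep{Ba70,S73}. Lemma \ref{extremal} shows that an averaged form of it is necessary, with no regularity assumption on $\phi$.
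\end{remark}

We need this bound with weights other than $r^{-2}$. Fix $k\ge0$, let $J=4n$, and define
\begin{equation}\label{weights}
w(r)=\frac{r^{k+J}}{(1+\sqrt r)^{2J}},\qquad \tilde w(r)=\frac{w(r)}{1+\sqrt r},\qquad\text{so that}\qquad rw'=kw+J\tilde w .
\end{equation}
The weight $w$ vanishes to high order at zero and grows like $r^k$. Fix a smooth function $c:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $L\ge1$, put $w_L(r)=w(r)c(r/L)$.

\begin{lemma}\label{weighted}
For all $L\ge1$, all $\theta$ and all $\sigma\le1$,
\[
-C_L\le E_{\theta,\eta}[\eta\,\phi\,w_L(r)]\le an\,E_{\theta,\eta}[w_L(r)]+C\sigma^{1/4}E_{\theta,\eta}[\tilde w(r)]+C\sigma^{J/2}.
\]
Here $C_L$ may depend on $L$, but $C$ does not.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appC}.

\section{Proper Bayes Minimax Estimation}\label{proper}

\subsection{Priors with finite moments}
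Apart from questions of integrability, a proper Bayes estimator satisfies $E[\eta(\delta-\theta)'X]=0$ under its own prior, which says that $\eta\phi$ has mean $p$. Lemma \ref{weighted} suggests that minimaxity allows a mean of at most $an$. That bound is accurate only when $\sigma$ is small compared with $|\theta|$, and the prior may put very little mass there.

We therefore weight the data by $e^{-\varepsilon S}$ and let $\varepsilon\to\infty$, so that only samples with an overwhelming $F$ statistic count. Under every prior, the weighted probability of these samples is at least of order $\varepsilon^{-n/2}$. This is the polynomial tail that causes information inconsistency, and here it is large enough to dominate the error terms.

\begin{lemma}\label{necessary}
Let $k,l\ge0$ satisfy $p+k\ge a(n-l)$, and let $\pi$ be a probability measure with $m_{k,l}(\pi)<\infty$. Then no spherical minimax estimator is Bayes with respect to $\pi$.
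\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appD}.

\subsection{Fatter-tailed priors}
In the other direction, take $\alpha>p$ and $0<\nu<n$, and consider the proper prior
\begin{equation}\label{prior}
\theta\mid v,\eta\sim N_p\big(0,(v^{-1}-\eta^{-1})I\big),\qquad
\pi(v,\eta)\propto v^{(\alpha-p)/2-1}\,\eta^{-\nu/2-1},\quad 0<v<1<\eta .
\end{equation}
This is a scale mixture of conjugate priors with $g=\eta/v-1$. It is a variant of the construction of \citet{S73}, arranged so that $X$ and $S$ are marginally independent.

\begin{lemma}\label{sufficient}
The prior \eqref{prior} has $m_{k,l}(\pi)<\infty$ whenever $k<\alpha-p$ and $l<\nu$. Its Bayes estimator is spherical, with
\[
\phi(r,s)=s\;\frac{E[\chi^2_\alpha\mid\chi^2_\alpha<r^2]}{E[\chi^2_{n-\nu}\mid\chi^2_{n-\nu}>s]},
\]
and it is minimax if $\alpha\le a(n-\nu)$.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appE}.

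\subsection{The exact boundary}
If $p+k<a(n-l)$, we can choose $\alpha>p+k$ and $\nu\in(l,n)$ with $\alpha\le a(n-\nu)$. Lemmas \ref{necessary} and \ref{sufficient} therefore combine to give the main result.

\begin{theorem}\label{main}
Let $p\ge3$, $n\ge1$ and $k,l\ge0$. There is a probability measure $\pi$ with $m_{k,l}(\pi)<\infty$ whose Bayes estimator is spherical and minimax if and only if
\[
p+k<\frac{2(p-2)}{n+2}\,(n-l).
\]
In particular, a spherical proper Bayes minimax estimator exists if and only if
\[
(p-4)\,n>2p .
\]
\end{theorem}

\begin{remark}
Take $l=0$. When $(p-4)n>2p$, every proper prior with a spherical minimax Bayes estimator gives $|\theta|+\sigma$ an infinite moment of order
\[
an-p=\frac{(p-4)n-2p}{n+2},
\]
and no smaller order has this property. As $n\to\infty$ the critical order tends to $p-4$, in agreement with the known variance threshold.
\end{remark}

\begin{remark}
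Take $k=0$ and $l=n$. A proper scaled inverse chi-squared prior for $\sigma^2$ has $m_{0,n}(\pi)<\infty$. It therefore never gives a spherical minimax estimator, whatever proper conditional prior is used for $\theta$. This applies even to those mixtures of conjugate priors that \citet{MBPB17} show to be information consistent.
\end{remark}

\subsubsection{Practical implications for small samples}
Table \ref{tab} lists the smallest $n$ for which a spherical proper Bayes minimax estimator exists. It also lists the smallest number $N$ of independent observations from $N_p(\theta,\sigma^2I)$, for which $n=p(N-1)$.

Equality $(p-4)n=2p$ holds at $(p,n)=(5,10)$, $(6,6)$, $(8,4)$ and $(12,3)$, and the answer is negative in each case. The first of these is the case of three observations in dimension five from Example 1. Hence Strawderman's bound of four observations cannot be lowered for spherical estimators.

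\begin{table}[ht]
\centering
\caption{Smallest residual degrees of freedom $n$, and smallest sample size $N$, for which a spherical proper Bayes minimax estimator exists.}\label{tab}
\medskip
\begin{tabular}{lcccccc}
\hline
$p$ & 3, 4 & 5 & 6 & 7, 8 & 9--12 & $\ge13$\\
\hline
smallest $n$ & none & 11 & 7 & 5 & 4 & 3\\
smallest $N$ & none & 4 & 3 & 2 & 2 & 2\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{concl}
The first conclusion is that not knowing the variance changes the existence threshold from $p>4$ to $(p-4)n>2p$. The restrictions on dimension and sample size in earlier constructions are thus not artifacts of the priors chosen there. For $p=3,4$ or $n\le2$, a rotation invariant prior with a minimax Bayes rule has to be improper, as the priors of \citet{MS23} are.

The second conclusion is that minimaxity, like information consistency, forces certain prior moments to be infinite. It does so both for large $|\theta|+\sigma$ and for small $\sigma$, and Theorem \ref{main} gives the exact trade-off between the two tails.

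The nonexistence statements are proved for spherical estimators only. Averaging a minimax estimator over rotations preserves minimaxity but not the Bayes property, so the general case does not reduce to this one. We have not determined whether an estimator without this symmetry can be proper Bayes and minimax when $(p-4)n\le2p$.

\appendix

\section{Proof of Lemma \ref{basic}}\label{appA}
Minimaxity gives $E_{\theta,\eta}[\eta|\gamma|^2]\le4p$ by the triangle inequality. It also gives
\begin{equation}\label{riskdiff}
E_{\theta,\eta}[\eta|\gamma|^2]+2E_{\theta,\eta}[\eta\gamma'(X-\theta)]\le0 .
\end{equation}

\noindent\underline{Part 1.} Under the normal prior, $X\sim N_p(\theta_0,\tau^2I)$ and
\[
E[X-\theta\mid X,S]=(\sigma^2/\tau^2)(X-\theta_0).
\]
Averaging \eqref{riskdiff} and applying the Cauchy--Schwarz inequality, we get
\[
E[\eta|\gamma|^2]\le2\big(E[\eta|\gamma|^2]\big)^{1/2}\big(p\sigma^2/\tau^2\big)^{1/2},
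\]
which is the claim.

\medskip
\noindent\underline{Part 2.} The estimator $\sigma^{-1}\delta(\sigma x,\sigma^2s)$ is also spherical and minimax, so we may take $\sigma=1$. Let $\rho=|\theta|$ and $\tau^2=4+\rho^2$. Since $|\gamma|$ depends only on $(r,S)$, the expectation is unchanged if $\theta$ is drawn uniformly from the sphere of radius $\rho$. Let $\bar f$ be the resulting density of $X$.

Any unit ball contains a fraction at most $C\tau^{1-p}$ of that sphere. Covering $\mathbb R^p$ by a lattice of unit balls shows that the average of $e^{-|x-\theta|^2/4}$ over the sphere is at most $C\tau^{1-p}$, for every $x$. Moreover,
\[
\frac{|x-\theta|^2}2\ge\frac{|x-\theta|^2}4+\frac{(|x|-\rho)^2}4
\qquad\text{and}\qquad
\frac{|x|^2}{2\tau^2}\le\frac{(|x|-\rho)^2}4+1 .
\]
It follows that $\bar f(x)\le C\tau^{1-p}e^{-|x|^2/(2\tau^2)}$, which is $C\tau$ times the $N_p(0,\tau^2I)$ density. Part 1 with $\theta_0=0$ now gives $E_{\theta,1}|\gamma|^2\le C\tau\cdot4p/\tau^2\le C/(1+\rho)$.

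\medskip
\noindent\underline{Part 3.} Fix $\eta$ and let $V(\theta)=E_{\theta,\eta}[\gamma]$. This is a smooth vector field, and by \eqref{riskdiff},
\[
\operatorname{div}V(\theta)=E_{\theta,\eta}[\eta\gamma'(X-\theta)]\le0 .
\]
By equivariance, $\theta'V(\theta)$ is constant on spheres about the origin. The divergence theorem then gives $\theta'V(\theta)\le0$. Since $\phi=-\gamma'X$,
\[
E_{\theta,\eta}[\phi]=-\theta'V(\theta)-\sigma^2\operatorname{div}V(\theta)\ge0 .
\]

\section{Proof of Lemma \ref{extremal}}\label{appB}
Deriving a differential inequality from a bound on the risk is a device that goes back to \citet{HL51}. Here the derivative is taken along a path of priors.

By scaling, it suffices to treat a parameter value $(\theta_0,1)$. For $t\ge0$, let $E_t$ denote the joint expectation under the prior
\[
\eta=\eta_t=e^{2at},\qquad \theta\sim N_p\big(e^t\theta_0,\ (e^{2t}-e^{-2at})I\big).
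\]
At $t=0$ this is the point mass at $(\theta_0,1)$. Under $E_t$ we have $X\sim N_p(e^t\theta_0,e^{2t}I)$ and, independently, $S\sim\chi^2_n/\eta_t$. Let $\mathrm{d}\mu$ be the appropriate constant multiple of $s^{n/2-1}\dd x\dd s$. The density of $(X,S)$ with respect to $\mu$ is then $e^{(an-p)t}F_t$, where
\[
F_t(x,s)=\exp\big\{-\tfrac12|e^{-t}x-\theta_0|^2-\tfrac12e^{2at}s\big\}.
\]
Put $\Delta=(\phi-aS)/r^2$, so that $\delta-\delta_0=-\Delta X$, and define
\[
D(t)=\int\Delta\,F_t\dd\mu=e^{(p-an)t}E_t[\Delta].
\]
We must show that $D(0)\le0$. We show that $D$ is nondecreasing and tends to zero.

\medskip
\noindent\underline{Monotonicity.} We have $R(\delta)\le p=R(\delta_0)$ and
\[
|\delta-\theta|^2\ge|\delta_0-\theta|^2+2(\delta-\delta_0)'(\delta_0-\theta).
\]
Therefore
\begin{equation}\label{linear}
E_t\big[\eta_t(\delta-\delta_0)'(\delta_0-\theta)\big]\le0 .
\end{equation}
Since $E_t[\eta_t(X-\theta)\mid x,s]=e^{-2t}(x-e^t\theta_0)$,
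\[
x'E_t[\eta_t(\delta_0-\theta)\mid x,s]=e^{-t}x'(e^{-t}x-\theta_0)-ae^{2at}s=\partial_t\log F_t(x,s).
\]
Thus \eqref{linear} says that $\int\Delta\,\partial_tF_t\dd\mu\ge0$. By the Cauchy--Schwarz inequality,
\[
\int|\Delta\,\partial_tF_t|\dd\mu\le e^{(p-an)t}E_t\big[\eta_t|\delta-\delta_0|\,|\delta_0-\theta|\big]\le2p\,e^{(p-an)t}.
\]
Fubini's theorem therefore applies, and for every $T>0$,
\[
D(T)-D(0)=\int_0^T\!\!\int\Delta\,\partial_tF_t\dd\mu\dd t\ge0 .
\]

\medskip
\noindent\underline{The limit.} Apply Part 1 of Lemma \ref{basic} to both $\delta$ and $\delta_0$, with $\sigma^2=e^{-2at}$ and $\tau=e^t$. This gives
\[
\big(E_t|\delta-\delta_0|^2\big)^{1/2}\le4\sqrt p\,e^{-2at-t}.
\]
Also $E_t[r^{-2}]\le e^{-2t}/(p-2)$ and $|\Delta|=|\delta-\delta_0|/r$. Since $a(n+2)=2(p-2)$,
\[
|D(t)|\le Ce^{(p-an)t}\,e^{-2at-2t}=Ce^{-(p-2)t}\longrightarrow0 .
\]
Hence $D(0)\le0$.

\section{Proof of Lemma \ref{weighted}}\label{appC}
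Write $E=E_{\theta,\eta}$, $\rho=|\theta|$, $b=\rho+\sigma$ and $X=\theta+\sigma Z$. Then
\[
|r-\rho|\le\sigma|Z|,\qquad \max(r,\rho)\le b(1+|Z|).
\]
We first record two facts that hold uniformly in $(\theta,\sigma)$:
\begin{equation}\label{facts}
E\big[(b/r)^{5/2}\big]\le C,\qquad P(b/2\le r\le3b/2)\ge1/C .
\end{equation}
To see them, write $X/b=ue+(1-u)Z$, where $e$ is a unit vector and $u=\rho/b\in[0,1)$. On the ball of radius $1/4$ about the origin, the density of this vector is bounded uniformly in $u$. This gives the first fact, since $5/2<p$. The second holds because $|Z-e|\le1/2$ implies $|X/b-e|\le1/2$.

\medskip
\noindent\underline{Lower bound.} The function $w_L$ is Lipschitz and has compact support, so
\[
r|w_L(r)-w_L(\rho)|\le C_L|r-\rho| .
\]
Recall that $|\phi|=r|\gamma|$. By Part 3 of Lemma \ref{basic},
\[
E[\eta\phi\,w_L(r)]\ge E\big[\eta\phi\,\{w_L(r)-w_L(\rho)\}\big]\ge-C_LE\big[\sqrt\eta\,|\gamma|\,|Z|\big]\ge-2pC_L .
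\]

\medskip
\noindent\underline{Upper bound.} Let $q(r)=r^2w_L(r)$, and let $\Delta$ be as in Appendix \ref{appB}. Since $E[\eta S]=n$ and $S$ is independent of $r$,
\[
E[\eta\phi\,w_L(r)]-an\,E[w_L(r)]=q(\rho)E[\eta\Delta]+E\big[\eta\Delta\{q(r)-q(\rho)\}\big].
\]
The first term on the right is nonpositive by Lemma \ref{extremal}. The second is at most
\begin{equation}\label{cs}
\big(E[\eta|\delta-\delta_0|^2]\big)^{1/2}\Big(E\big[\eta\{q(r)-q(\rho)\}^2/r^2\big]\Big)^{1/2}.
\end{equation}
By Part 2 of Lemma \ref{basic}, applied to $\delta$ and $\delta_0$, the first factor in \eqref{cs} is at most $C(\sigma/b)^{1/2}$.

For the second factor, \eqref{weights} shows that $w$ is increasing and that $w(\lambda r)\le\lambda^{k+J}w(r)$ for $\lambda\ge1$. It also shows that $|q'(r)|\le Crw(r)$, uniformly in $L$. Hence
\[
|q(r)-q(\rho)|\le C\sigma\,b\,w(b)\,(1+|Z|)^{k+J+2}.
\]
By H\"older's inequality and \eqref{facts}, the second factor is at most $Cw(b)$. So \eqref{cs} is at most $C(\sigma/b)^{1/2}w(b)$.

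If $b<\sigma^{1/2}$, then $\sigma\le b<1$ and
\[
(\sigma/b)^{1/2}w(b)\le b^{k+J}\le\sigma^{J/2}.
\]
If $b\ge\sigma^{1/2}$, then
\[
(\sigma/b)^{1/2}w(b)=\sigma^{1/2}(1+b^{-1/2})\,\tilde w(b)\le2\sigma^{1/4}\tilde w(b).
\]
Finally, $r\tilde w'/\tilde w$ is bounded, so the second fact in \eqref{facts} gives $\tilde w(b)\le CE[\tilde w(r)]$. This completes the proof.

\section{Proof of Lemma \ref{necessary}}\label{appD}
Suppose that $\delta$ is spherical, minimax, and Bayes with respect to $\pi$. For $\varepsilon\ge1$, define
\[
\xi_\varepsilon=\frac{\eta}{\eta+2\varepsilon},\qquad
G_\varepsilon(\theta,\eta)=E_{\theta,\eta}\big[\eta\,\phi\,w_L(r)\,e^{-\varepsilon S}\big].
\]
Note that $E_{\theta,\eta}[e^{-\varepsilon S}]=\xi_\varepsilon^{n/2}$.

\medskip
\noindent\underline{Step 1: the consequence of minimaxity.} Let $\eta^*=\eta+2\varepsilon$, and let
\[
\theta^*\sim N_p\big(\theta,(1/\eta-1/\eta^*)I\big).
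\]
Weighting by $e^{-\varepsilon S}$ changes the law of $S$ to $\chi_n^2/\eta^*$. The law of $X$ is the mixture of $N_p(\theta^*,I/\eta^*)$ over $\theta^*$. Hence
\[
G_\varepsilon(\theta,\eta)=\xi_\varepsilon^{n/2+1}\,E_{\theta^*}\Big[E_{\theta^*,\eta^*}[\eta^*\phi\,w_L(r)]\Big].
\]
The standard deviation corresponding to $\eta^*$ is at most $\varepsilon^{-1/2}\le1$. Lemma \ref{weighted}, with $J=4n$, therefore gives
\begin{equation}\label{G}
-C_L\,\xi_\varepsilon^{n/2+1}\le G_\varepsilon\le\xi_\varepsilon^{n/2+1}\Big\{an\,E_{\theta,\eta}[w_L]+C\varepsilon^{-1/8}E_{\theta,\eta}[\tilde w]+C\varepsilon^{-n}\Big\}.
\end{equation}

\medskip
\noindent\underline{Step 2: the consequence of being Bayes.} For $\varepsilon_1>\varepsilon$, let
\[
h(X,S)=X\,w_L(r)\,\big(e^{-\varepsilon S}-e^{-\varepsilon_1S}\big).
\]
The function $Xw_L(r)$ is bounded, and $(e^{-\varepsilon S}-e^{-\varepsilon_1S})^2\le\varepsilon_1S$. Thus $E_{\theta,\eta}[\eta|h|^2]$ is bounded in $(\theta,\eta)$. The Bayes risk of $\delta+th$ is then a finite quadratic in $t$, and it is minimized at $t=0$. It follows that
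\[
\int E_{\theta,\eta}[\eta(\delta-\theta)'h]\dd\pi=0 .
\]
Write $\delta-\theta=(X-\theta)+\gamma$, and apply the identity of \citet{St81} to the first part. Since $\gamma'X=-\phi$, we obtain
\[
\int\big(\xi_\varepsilon^{n/2}-\xi_{\varepsilon_1}^{n/2}\big)E_{\theta,\eta}[pw_L+rw_L']\dd\pi=\int(G_\varepsilon-G_{\varepsilon_1})\dd\pi .
\]
Use the upper bound in \eqref{G} for $G_\varepsilon$ and the lower bound for $G_{\varepsilon_1}$. As $\varepsilon_1\to\infty$, we have $\xi_{\varepsilon_1}\to0$ pointwise. Because $\pi$ is finite, the terms containing $\xi_{\varepsilon_1}$ vanish by bounded convergence.

Next let $L\to\infty$. Dominated convergence applies, since $w_L+|rw_L'|\le Cw$ and
\begin{equation}\label{dom}
E_{\theta,\eta}[w]\le E_{\theta,\eta}[r^k]\le C(1+|\theta|+\sigma)^k,
\end{equation}
which is $\pi$-integrable. Define
\[
U(\varepsilon)=\int\xi_\varepsilon^{n/2}E_{\theta,\eta}[w]\dd\pi,\qquad
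\tilde U(\varepsilon)=\int\xi_\varepsilon^{n/2}E_{\theta,\eta}[\tilde w]\dd\pi .
\]
Both are finite and positive. Using $rw'=kw+J\tilde w$, we arrive at
\begin{equation}\label{key}
(p+k)U+J\tilde U\le an\int\xi_\varepsilon^{n/2+1}E_{\theta,\eta}[w]\dd\pi+C\varepsilon^{-1/8}\tilde U+C\varepsilon^{-n}.
\end{equation}

\medskip
\noindent\underline{Step 3: the limit $\varepsilon\to\infty$.} Since $\varepsilon\,\partial_\varepsilon\xi_\varepsilon=-\xi_\varepsilon(1-\xi_\varepsilon)$,
\[
n\int\xi_\varepsilon^{n/2+1}E_{\theta,\eta}[w]\dd\pi=nU+2\varepsilon U' .
\]
With $\beta=(an-p-k)/(2a)$, inequality \eqref{key} becomes
\[
2a\,(\beta U+\varepsilon U')\ge(J-C\varepsilon^{-1/8})\,\tilde U-C\varepsilon^{-n}.
\]
Now $\xi_\varepsilon\ge\xi_1/\varepsilon$, so $\tilde U(\varepsilon)\ge\varepsilon^{-n/2}\tilde U(1)$. The right side is therefore positive for all large $\varepsilon$. Hence the positive function $\varepsilon^\beta U(\varepsilon)$ is eventually increasing.

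On the other hand, $\beta<n/2$, and the hypothesis $p+k\ge a(n-l)$ means that $\beta\le l/2$. The first inequality gives $\varepsilon^\beta\xi_\varepsilon^{n/2}\to0$ for every $\eta$. If $\beta\le0$, then $\varepsilon^\beta\xi_\varepsilon^{n/2}\le1$. If $\beta>0$, then
\[
\varepsilon^\beta\xi_\varepsilon^{n/2}\le(\varepsilon\xi_\varepsilon)^\beta\le\eta^\beta\le(1+\sigma^{-1})^l .
\]
In both cases, \eqref{dom} and $m_{k,l}(\pi)<\infty$ permit dominated convergence, and $\varepsilon^\beta U(\varepsilon)\to0$. This is a contradiction.

\section{Proof of Lemma \ref{sufficient}}\label{appE}
Under \eqref{prior} we have $\sigma<1$, so
\[
m_{k,l}(\pi)\le2^lC\,E[v^{-k/2}]\,E[\eta^{l/2}].
\]
This is finite when $k<\alpha-p$ and $l<\nu$.

Given $(v,\eta)$, we have $X\sim N_p(0,I/v)$ and, independently, $S\sim\chi_n^2/\eta$. Also,
\[
E[\eta(x-\theta)\mid x,s,v,\eta]=vx .
\]
The variables $v$ and $\eta$ are independent a posteriori. Their densities are proportional to $v^{\alpha/2-1}e^{-vr^2/2}$ on $(0,1)$ and to $\eta^{(n-\nu)/2-1}e^{-\eta s/2}$ on $(1,\infty)$. The Bayes estimator is therefore
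\[
\frac{E[\eta\theta\mid x,s]}{E[\eta\mid x,s]}=\Big(1-\frac{E[v\mid x]}{E[\eta\mid s]}\Big)x .
\]
Thus $\phi=sA(r)/B(s)$, where
\[
A(r)=E[\chi^2_\alpha\mid\chi^2_\alpha<r^2],\qquad B(s)=E[\chi^2_{n-\nu}\mid\chi^2_{n-\nu}>s].
\]
Both functions are increasing, with $0\le A\le\alpha$ and $B\ge n-\nu$.

The rest is the monotonicity argument of \citet{Ba70} and \citet{S73}. Stein's identity and the independence of $X$ and $S$ give
\[
R(\delta;\theta,\eta)-p=E\Big[\frac{\eta S^2}{B^2}\Big]E\Big[\frac{A^2}{r^2}\Big]-2E\Big[\frac SB\Big]E\Big[\frac{(p-2)A+rA'}{r^2}\Big].
\]
Under the law of $S$ weighted by $S$, the variable $\eta S$ is $\chi^2_{n+2}$. It is negatively correlated with the decreasing function $1/B(S)$. Hence
\[
E\Big[\frac{\eta S^2}{B^2}\Big]\le\frac1{n-\nu}E\Big[\frac{\eta S^2}{B}\Big]\le\frac{n+2}{n-\nu}E\Big[\frac SB\Big].
\]
Using $A^2\le\alpha A$ and $A'\ge0$, we conclude that
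\[
R(\delta;\theta,\eta)-p\le\Big\{\frac{\alpha(n+2)}{n-\nu}-2(p-2)\Big\}E\Big[\frac SB\Big]E\Big[\frac A{r^2}\Big].
\]
This is nonpositive when $\alpha\le a(n-\nu)$.

\begin{thebibliography}{99}
\bibitem[Baranchik(1970)]{Ba70}
Baranchik, A. J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. \emph{Annals of Mathematical Statistics}, 41, 642--645.

\bibitem[Bhagwat et al.(2026)]{BSG26}
Bhagwat, P., Strawderman, W. E., \& George, E. I. (2026). Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717.

\bibitem[Brown(1971)]{B71}
Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Annals of Mathematical Statistics}, 42, 855--903.

\bibitem[Fourdrinier et al.(1998)]{FSW98}
Fourdrinier, D., Strawderman, W. E., \& Wells, M. T. (1998). On the construction of Bayes minimax estimators. \emph{Annals of Statistics}, 26, 660--671.

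\bibitem[Hodges and Lehmann(1951)]{HL51}
Hodges, J. L., \& Lehmann, E. L. (1951). Some applications of the Cram\'er--Rao inequality. In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 13--22.

\bibitem[James and Stein(1961)]{JS61}
James, W., \& Stein, C. (1961). Estimation with quadratic loss. In \emph{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, 1, 361--379.

\bibitem[Liang et al.(2008)]{L08}
Liang, F., Paulo, R., Molina, G., Clyde, M. A., \& Berger, J. O. (2008). Mixtures of $g$ priors for Bayesian variable selection. \emph{Journal of the American Statistical Association}, 103, 410--423.

\bibitem[Lin and Tsai(1973)]{LT73}
Lin, P.-E., \& Tsai, H.-L. (1973). Generalized Bayes minimax estimators of the multivariate normal mean with unknown covariance matrix. \emph{Annals of Statistics}, 1, 142--145.

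\bibitem[Maruyama and Strawderman(2005)]{MS05}
Maruyama, Y., \& Strawderman, W. E. (2005). A new class of generalized Bayes minimax ridge regression estimators. \emph{Annals of Statistics}, 33, 1753--1770.

\bibitem[Maruyama and Strawderman(2021)]{MS21}
Maruyama, Y., \& Strawderman, W. E. (2021). Admissible estimators of a multivariate normal mean vector when the scale is unknown. \emph{Biometrika}, 108. arXiv:2003.08571.

\bibitem[Maruyama and Strawderman(2023)]{MS23}
Maruyama, Y., \& Strawderman, W. E. (2023). On admissible estimation of a mean vector when the scale is unknown. \emph{Bernoulli}, 29. arXiv:2102.12079.

\bibitem[Mulder et al.(2017)]{MBPB17}
Mulder, J., Berger, J. O., Pe\~na, V., \& Bayarri, M. J. (2017). On the ubiquity of information inconsistency for conjugate priors. arXiv:1710.09700.

\bibitem[Stein(1981)]{St81}
Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics}, 9, 1135--1151.

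\bibitem[Strawderman(1971)]{S71}
Strawderman, W. E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. \emph{Annals of Mathematical Statistics}, 42, 385--388.

\bibitem[Strawderman(1972)]{S72}
Strawderman, W. E. (1972). On the existence of proper Bayes minimax estimators of the mean of a multivariate normal distribution. In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, 1, 51--55.

\bibitem[Strawderman(1973)]{S73}
Strawderman, W. E. (1973). Proper Bayes minimax estimators of the multivariate normal mean vector for the case of common unknown variances. \emph{Annals of Statistics}, 1, 1189--1194.
\end{thebibliography}

\end{document}
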